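\documentclass[11pt,oneside,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{geometry}
\usepackage{titlesec}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\titleformat{\paragraph}[runin]{\normalsize}{\theparagraph}{3pt}{}
\titlespacing{\paragraph}{0pt}{12pt}{10pt}
\renewcommand{\theparagraph}{(\arabic{section}.\arabic{subsection}.\arabic{paragraph})}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mD}{\mathscr D}
\newcommand{\mE}{\mathscr E}
\newcommand{\mK}{\mathscr K}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the invertibility theorem\\ for neck-stretching problems}
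\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Let $P_T$ be an elliptic operator on a closed manifold made of two asymptotically cylindrical pieces joined by a neck of length $2T$. Langlais proved that if the limiting operator on the cylinder has a single real root, then $P_T$ can be inverted modulo its substitute kernel and cokernel, with a bound that is polynomial in $T$. We give a short proof of this theorem, for operators and roots of any order and for all $1<p<\infty$. It rests on one approximation estimate, applied to each of the two pieces, and involves no construction of approximate solutions and no analysis of obstructions. We also recover the linear bound for a root of order one.
\end{abstract}

\small
\tableofcontents
\normalsize

\section{Introduction and motivation}

Many gluing constructions in geometry lead to a linear elliptic equation $P_Tu=f$ on a closed manifold containing a cylinder of length $2T$. The error to be corrected is typically exponentially small in $T$, so a polynomial bound for the inverse of $P_T$ is enough to run a perturbation argument. Such a bound can only hold away from the approximate solutions of $P_Tu=0$ and $P_T^*u=0$ that come from the two pieces. These form the substitute kernel and cokernel, a notion going back to Kapouleas \cite{Kap}.

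When the limiting operator $P_0$ on the cylinder has no real roots, the linear theory is due to Kovalev--Singer \cite{KS}. For self-adjoint operators of Dirac type in $L^2$, where $0$ may be a root, Cappell--Lee--Miller \cite{CLM} described the low eigenspaces in terms of pairs of solutions with matching limits. Nicolaescu \cite{Nic} simplified and extended their proof, using the spectral decomposition on the cross-section and a compactness argument. The general theorem, for operators of any order with one real root of any order, is the main result of Langlais \cite[Theorem 2.6]{Lan}, who applied it to the spectrum of the Laplacian and to twisted connected sums. We know of no other proof in this generality.

The proof in \cite{Lan} is constructive. A right inverse of $P_0$ is built from the Laurent expansion of its resolvent. A non-degenerate pairing between polyhomogeneous solutions, together with the index change formula, then identifies the obstructions to extending a solution from the neck to the two pieces. These are cancelled by solving a `characteristic system', and the remaining error is removed by iteration. The construction is carried out for a root of order one, and the changes needed for higher order are indicated afterwards.

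In this paper we replace all of these steps by an a priori estimate. On each piece, we show that a section is close to an exact solution as soon as its image under the operator is small. Comparing the two approximations in the middle of the neck bounds the distance to the substitute kernel, and existence follows by duality. Roots of all orders are handled together, with an explicit exponent. Besides interior elliptic estimates, we only quote the classical theory of weighted Sobolev spaces at two fixed non-critical weights (Theorem \ref{thm:classical}). That theory also underlies \cite{Lan}, and it does not involve the parameter $T$. No result of \cite{Lan} is used.

\paragraph*{\textbf{Organisation of the paper.}} Section \ref{sec:setup} contains the definitions, the classical results that we need, and the statement of the theorem. The approximation estimate is proved in Section \ref{sec:approx}, and the theorem is deduced from it in Section \ref{sec:glued}.

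\section{Setup and discussion of results} \label{sec:setup}

The setting is that of \cite[Section 2]{Lan}. We recall the glued operators in \S\ref{sub:gluing} and their substitute kernels in \S\ref{sub:subst}. The theorem and the plan of its proof are given in \S\ref{sub:results}.

\subsection{Model gluing problem} \label{sub:gluing}

\paragraph{} Let $X$ be a closed Riemannian manifold and $Y=\R\times X$ the product cylinder. Let $P_0$ be a translation-invariant elliptic operator of order $k\geq1$ on $Y$, acting between hermitian bundles with connections pulled back from $X$. Real bundles are covered by complexification.

For $i=1,2$, let $Z_i$ be an exponentially asymptotically cylindrical (EAC) manifold with cross-section $X$. Thus $Z_i$ has a proper function $\rho_i>0$, and $\{\rho_i\geq1\}$ is identified with $[1,\infty)\times X$ in such a way that $\rho_i$ is the first coordinate. Let $P_i:C^\infty(E_i)\to C^\infty(F_i)$ be an elliptic operator of order $k$ on $Z_i$. Over the end, the bundles are identified with those on $Y$. We assume that the metrics, the connections and the coefficients of $P_i$ differ from their translation-invariant models by $O(e^{-\mu\rho_i})$, with all derivatives, for some $\mu>0$. The model $P_{1,0}$ of $P_1$ is $P_0$, and the model $P_{2,0}$ of $P_2$ is the image of $P_0$ under $t\mapsto-t$.

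\paragraph{} The closed manifold $M_T$ is the union of the domains $\{\rho_i\leq T+2\}\subset Z_i$, where the annuli $\{T\leq\rho_i\leq T+2\}$ are identified so that
\[
t=\rho_1-T-1=T+1-\rho_2 .
\]
These relations define $t$, $\rho_1$ and $\rho_2$ on all of $M_T$. The neck $\{|t|\leq T\}$ is a copy of $[-T,T]\times X$, and we write $\Sigma=\{|t|\leq1\}$ for the central annulus.

Fix a smooth function $\chi:\R\to[0,1]$ which vanishes on $(-\infty,-\frac12]$ and equals $1$ on $[\frac12,\infty)$. The glued operator $P_T:C^\infty(E_T)\to C^\infty(F_T)$ is given on $\{\rho_i\leq T+1\}$ by
\[
P_T=(1-\chi(\rho_i-T))P_i+\chi(\rho_i-T)P_{i,0},
\]
and the metrics and connections are glued by the same formula.

Using the coordinates of the neck, we regard
\[
U_i=\{\rho_i\leq 3T/2\}
\]
as a domain both in $M_T$ and in $Z_i$. It extends far beyond $\Sigma$. At a point of $U_i$, either the data of $M_T$ and of $Z_i$ agree, or $\rho_1$ and $\rho_2$ are both at least $T/2$. Therefore
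\begin{equation} \label{eq:close}
P_T-P_i=O(e^{-\mu T/2}) \quad\text{and}\quad P_T^*-P_i^*=O(e^{-\mu T/2}) \quad\text{on } U_i,
\end{equation}
in the sense of the coefficients and all their derivatives. The Sobolev norms of $M_T$ and of $Z_i$ are uniformly equivalent on $U_i$.

\paragraph{} Throughout, $1<p<\infty$ is fixed, $q$ is the conjugate exponent and $T$ is large. Orthogonality of sections refers to the $L^2$-product. The letters $C$ and $c$ denote positive constants which depend only on the gluing data, on $p$, on the number of derivatives involved and on the weight $\delta$ chosen below.

The volume of $M_T$ is $O(T)$. Moreover $M_T$ has a cover of bounded multiplicity by charts of fixed size, in which $P_T$ is uniformly elliptic and its coefficients are bounded with all derivatives. Adding up the interior elliptic estimates in these charts gives
\begin{equation} \label{eq:elliptic}
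\|u\|_{W^{k+l,p}}\leq C\left(\|P_Tu\|_{W^{l,p}}+\|u\|_{L^p}\right).
\end{equation}

\subsection{Substitute kernel and cokernel} \label{sub:subst}

\paragraph{} A number $\lambda\in\R$ is a \emph{real root} of $P_0$ if $P_0v=0$ has a non-zero solution $v=e^{\ii\lambda t}a(t,x)$ with $a$ polynomial in $t$. Let $\mE$ be the span of all such solutions, and $\mE^*$ the corresponding space for $P_0^*$. These spaces are finite-dimensional, and $P_0$ and $P_0^*$ have the same real roots \cite{AN,LM}. Let $d\geq1$ be the least integer exceeding the degrees of all the polynomials that occur in $\mE$ and $\mE^*$. When there is only one real root, $d$ is called its \emph{order}.

Let $\mK_i$ be the space of solutions of $P_ih=0$ on $Z_i$ with sub-exponential growth. For $\nu\in\R$, the space $W^{l,p}_\nu(Z_i)$ is defined by the norm $\sum_{j\leq l}\|e^{\nu\rho_i}\nabla^ju\|_{L^p}$, and $W^{l,p}_\nu(Y)$ is defined likewise with the weight $e^{\nu t}$. We write $L^p_\nu=W^{0,p}_\nu$. The following facts are classical. They go back to Agmon--Nirenberg \cite{AN} and Kondrat'ev \cite{Kon}, and the $L^p$-theory is due to Maz'ya--Plamenevskii \cite{MP} and Lockhart--McOwen \cite{LM}.

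\begin{thm} \label{thm:classical}
For every sufficiently small $\delta\in(0,\mu)$:
\begin{enumerate}
\item[(i)] The maps $P_0:W^{k,p}_{\pm\delta}(Y)\to L^p_{\pm\delta}(Y)$ have bounded inverses $Q_\pm$. If $f\in L^p$ has compact support, then $Q_-f-Q_+f\in\mE$.
\item[(ii)] The map $P_i:W^{k,p}_{-\delta}(Z_i)\to L^p_{-\delta}(Z_i)$ is Fredholm, with kernel $\mK_i$.
\item[(iii)] There are linear maps $\kappa_i:\mK_i\to\mE$ such that, for $h_i\in\mK_i$, the differences
\[
h_1(s,x)-(\kappa_1h_1)(s,x)\quad\text{and}\quad h_2(s,x)-(\kappa_2h_2)(-s,x)
\]
are $O(e^{-\delta s})$ as $s\to\infty$, with all derivatives.
\end{enumerate}
\end{thm}

We fix one $\delta$ for which this holds for the given operators and for their adjoints.

\paragraph{} Choose hermitian norms $|\cdot|$ on $\mE$, $\mK_1$ and $\mK_2$, and form the orthogonal sum $\mK=\mK_1\oplus\mK_2$. For $h=(h_1,h_2)\in\mK$, define the \emph{mismatch} $A_Th\in\mE$ and the \emph{glued section} $G_Th\in C^\infty(E_T)$ by
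\begin{align*}
(A_Th)(t,x)&=(\kappa_1h_1)(t+T+1,x)-(\kappa_2h_2)(t-T-1,x),\\
G_Th&=(1-\chi(t))\,h_1+\chi(t)\,h_2 .
\end{align*}
The \emph{substitute kernel} is $\mK_T=G_T(\ker A_T)$. The \emph{substitute cokernel} $\mK_T^*$ is obtained in the same way from $P_1^*$ and $P_2^*$. By Theorem \ref{thm:classical}(iii), every $h\in\mK$ satisfies
\begin{align}
\|h_i\|_{C^l(U_i)}&\leq CT^{d-1}|h|, \label{eq:growth}\\
\|h_1-h_2-A_Th\|_{C^l(\Sigma)}&\leq Ce^{-\delta T}|h|. \label{eq:mismatch}
\end{align}

\begin{rem}
In \cite{Lan} the coefficient of $h_2$ is $1-\chi(-t)$. This agrees with our formula under the normalisation $\chi(t)+\chi(-t)=1$. That normalisation is implicit there, since the two cutoffs must add up to $1$ for the glued section to be an approximate solution.
\end{rem}

\subsection{Results and strategy} \label{sub:results}

\paragraph{} We shall prove the following statement. It consists of \cite[Theorem 2.6]{Lan} and of the refinement for $d=1$ in \cite[\S4.3]{Lan}, on which the applications in that paper rely.

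\begin{thm}[Langlais] \label{thm:main}
Suppose that $P_0$ has exactly one real root, and let $1<p<\infty$ and $l\in\N$. There are $C>0$ and $\beta\geq0$ with the following property for all large $T$. Every $f\in W^{l,p}(F_T)$ has a unique decomposition
\[
f=P_Tu+w,\qquad u\in W^{k+l,p}(E_T),\quad u\perp\mK_T,\quad w\in\mK_T^*,
\]
and this decomposition satisfies
\[
\|u\|_{W^{k+l,p}}\leq C\|f\|_{W^{l,p}}+CT^\beta\|f\|_{L^p}.
\]
If the root has order $d=1$, one can take $\beta=1$.
\end{thm}

For general $d$ the proof gives $\beta=3(2d-1)+\gamma$, where
\[
\gamma=(d-1)\max(\dim\mE,\dim\mE^*).
\]
We have not tried to optimise this value.

\paragraph{} The idea is to cut off a section $u$ of $E_T$ at the far boundary of $U_i$, and to use the result only on the half $\{\rho_i\leq T+2\}$. Proposition \ref{prop:approx} approximates $u$ on this half by some $h_i\in\mK_i$. In that estimate, errors located further along the end are discounted exponentially, so the cutoff costs almost nothing. Since $h_1$ and $h_2$ are both close to $u$ on $\Sigma$, their mismatch is small. A small correction makes it vanish, and so $u$ is close to $\mK_T$.

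Comparing a section with a pair of solutions and studying their mismatch is the point of view of \cite{CLM,Nic}, and estimates transverse to an approximate kernel are used in \cite{KS}. Two further ingredients have counterparts in \cite{Lan}. Lemma \ref{lem:cylinder} plays the part of the right inverse in \cite[Theorem 2.9]{Lan}, and Lemma \ref{lem:matching} quantifies the observation in \cite[\S2.2 and \S4.3]{Lan} that the matching condition is polynomial in $T$.

\section{Approximation by solutions on EAC manifolds} \label{sec:approx}

This section concerns one piece at a time, and $T$ does not appear. We treat the cylinder in \S\ref{sub:cyl} and pass to $Z_i$ in \S\ref{sub:eac}. For integers $m\geq0$ we use the weights
\[
\omega_m(s)=\min\left(1,e^{-\delta(s-m)}\right).
\]
We denote by $S_m$ the slab $\{m\leq t\leq m+1\}$ in $Y$, and by $S_m^i$ the compact set $\{m\leq\rho_i\leq m+1\}$ in $Z_i$. The sets $S^i_m$ cover $Z_i$. All constants are independent of $m$.

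\subsection{Estimate on the cylinder} \label{sub:cyl}

\begin{lem} \label{lem:cylinder}
If $u\in W^{k,p}_{-\delta}(Y)$ vanishes for $t\leq0$, then for all $m\geq0$:
\[
\|u\|_{W^{k,p}(S_m)}\leq C(1+m)^{d-1/p}\,\|\omega_m(t)P_0u\|_{L^p}.
\]
\end{lem}

\begin{proof}
The boundedness of $Q_\pm$ implies
\begin{equation} \label{eq:qpm}
\|Q_\pm g\|_{W^{k,p}(S_m)}\leq C\|e^{\pm\delta(t-m)}g\|_{L^p}.
\end{equation}
Suppose that $g\in L^p$ is supported in $S_0$, and let $v=Q_-g-Q_+g\in\mE$. The $L^p(S_0)$-norm is a norm on $\mE$, so \eqref{eq:qpm} with $m=0$ gives $|v|\leq C\|g\|_{L^p}$. Elements of $\mE$ and their derivatives grow at most like $|t|^{d-1}$. Writing $Q_-g=v+Q_+g$ and using \eqref{eq:qpm} for $Q_+$, we obtain for all $m\geq0$:
\begin{equation} \label{eq:slab}
\|Q_-g\|_{W^{k,p}(S_m)}\leq C(1+m)^{d-1}\|g\|_{L^p}.
\end{equation}
As $P_0$ commutes with translations, so does $Q_-$. Hence \eqref{eq:slab} also holds if $g$ is supported in $S_n$ with $0\leq n\leq m$.

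Now $f=P_0u$ vanishes for $t\leq0$, and $u=Q_-f$. Split $f$ into its restrictions to $S_0,\dots,S_{m-1}$ and to $\{t\geq m\}$. Applying \eqref{eq:slab} to the first $m$ terms and \eqref{eq:qpm} to the last one yields
\[
\|u\|_{W^{k,p}(S_m)}\leq C(1+m)^{d-1}\sum_{n=0}^{m-1}\|f\|_{L^p(S_n)}+C\|\omega_mf\|_{L^p}.
\]
By H\"older's inequality, the sum is at most $m^{1-1/p}\|\omega_mf\|_{L^p}$.
\end{proof}

\subsection{Estimate on the building blocks} \label{sub:eac}

\begin{prop} \label{prop:approx}
For every $u\in W^{k,p}_{-\delta}(Z_i)$ there is $h\in\mK_i$ such that for all $m\geq0$:
\[
\|u-h\|_{W^{k,p}(S^i_m)}\leq C(1+m)^{d-1/p}\,\|\omega_m(\rho_i)P_iu\|_{L^p}.
\]
\end{prop}

\begin{proof}
By Theorem \ref{thm:classical}(ii), we can choose $h\in\mK_i$ so that $u'=u-h$ satisfies
\begin{equation} \label{eq:fredholm}
\|u'\|_{W^{k,p}_{-\delta}}\leq C\|e^{-\delta\rho_i}P_iu\|_{L^p}\leq C\|\omega_mP_iu\|_{L^p}
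\end{equation}
for every $m$. This settles the cases $m=0,1$. Let $\zeta=\chi(\rho_i-\frac32)$, which vanishes for $\rho_i\leq1$ and equals $1$ for $\rho_i\geq2$. Regarding $\zeta u'$ as a section over $Y$, we have
\[
P_{i,0}(\zeta u')=\zeta P_iu+\big(\zeta(P_{i,0}-P_i)+[P_{i,0},\zeta]\big)u'.
\]
The operator in brackets has order at most $k$ and coefficients of size $O(e^{-\mu\rho_i})$. Since $\delta<\mu$, it is bounded from $W^{k,p}_{-\delta}$ to the unweighted space $L^p$. As $\omega_m\leq1$, it follows from \eqref{eq:fredholm} that
\[
\|\omega_mP_{i,0}(\zeta u')\|_{L^p}\leq C\|\omega_mP_iu\|_{L^p}.
\]
Lemma \ref{lem:cylinder} holds for $P_{i,0}$, because Theorem \ref{thm:classical}(i) is symmetric under $t\mapsto-t$. Applied to $\zeta u'$, it gives the claim for $m\geq2$.
\end{proof}

\section{Invertibility on the glued manifold} \label{sec:glued}

From now on $P_0$ has exactly one real root $\lambda$. After two finite-dimensional lemmas in \S\ref{sub:finite}, we prove the main estimate and deduce Theorem \ref{thm:main} in \S\ref{sub:main}. The value $\beta=1$ is obtained in \S\ref{sub:simple}. We use $P_T$ only through \eqref{eq:close} and the uniform ellipticity that it implies, so every statement below applies to $P_T^*$ as well.

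\subsection{Finite-dimensional estimates} \label{sub:finite}

\paragraph{} A pair with small mismatch is close to a matching pair:

\begin{lem} \label{lem:matching}
For large $T$ and all $h\in\mK$, we have $\dist(h,\ker A_T)\leq CT^\gamma|A_Th|$.
\end{lem}

\begin{proof}
Translation by $s$ acts on $\mE$ as $e^{\ii\lambda s}$ times a polynomial in $s$ of degree less than $d$. Hence $A_T$ is the composition of the unitary map $\mathrm{diag}(e^{\ii\lambda(T+1)},e^{-\ii\lambda(T+1)})$ of $\mK_1\oplus\mK_2$ with a map $B(T):\mK\to\mE$ which is polynomial in $T$ of degree less than $d$. In particular $A_T$ and $B(T)$ have the same singular values $\sigma_1\geq\sigma_2\geq\cdots$, and $\sigma_1\leq CT^{d-1}$.

Let $r$ be the largest rank of $B(T)$ for $T\in\R$. We may assume that $r\geq1$. By the Cauchy--Binet formula, $(\sigma_1\cdots\sigma_r)^2$ is the sum of the squared moduli of the $r\times r$ minors of $B(T)$ in orthonormal bases. This is a non-zero polynomial in $T$, so it is at least $c$ for large $T$. Thus the least non-zero singular value of $A_T$ is $\sigma_r\geq cT^{-(r-1)(d-1)}\geq cT^{-\gamma}$.
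\end{proof}

\paragraph{} Since $\mK_i$ is finite-dimensional, there is $R>0$ such that restriction to $\{\rho_i\leq R\}$ is injective on $\mK_i$ for $i=1,2$. Hence for $r\in\{2,p\}$ and all $h\in\mK$:
\begin{equation} \label{eq:core}
|h|\leq C\sum_{i=1,2}\|h_i\|_{L^r(\{\rho_i\leq R\})}.
\end{equation}

\begin{lem} \label{lem:kernel}
If $h\in\ker A_T$ and $\xi=G_Th$ has $L^2$-norm $1$, then
\[
|h|\leq C,\qquad \|\xi\|_{C^l}\leq CT^{d-1},\qquad \|P_T\xi\|_{C^0}\leq Ce^{-\delta T/2}.
\]
\end{lem}

\begin{proof}
The first bound follows from \eqref{eq:core}, as $\xi=h_i$ on $\{\rho_i\leq R\}$. The second then follows from \eqref{eq:growth}. On $\{t\leq1\}$ we have $\xi=h_1+\chi(t)(h_2-h_1)$, and so
\[
P_T\xi=(P_T-P_1)h_1+P_T\big(\chi(t)(h_2-h_1)\big).
\]
The first term is $O(T^{d-1}e^{-\mu T/2})$ by \eqref{eq:close} and \eqref{eq:growth}, and the second is $O(e^{-\delta T})$ by \eqref{eq:mismatch}. Both are $O(e^{-\delta T/2})$ because $\delta<\mu$. The region $\{t\geq-1\}$ is symmetric.
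\end{proof}

Let $\Pi_T$ and $\Pi_T'$ be the orthogonal projections onto $\mK_T$ and $\mK_T^*$. Each has the form $\sum_j\langle\,\cdot\,,\xi_j\rangle\xi_j$ for an orthonormal basis $(\xi_j)$ with a bounded number of elements. Its norm from $L^p$ to $W^{l,p}$ is therefore at most $\sum_j\|\xi_j\|_{L^q}\|\xi_j\|_{W^{l,p}}$. Since $M_T$ has volume $O(T)$, Lemma \ref{lem:kernel} shows that for every $l$:
\begin{equation} \label{eq:proj}
\|\Pi_T\|_{L^p\to W^{l,p}}+\|\Pi_T'\|_{L^p\to W^{l,p}}\leq CT^\alpha
\end{equation}
with $\alpha=2d-1$. Below, $\alpha\geq0$ may be any exponent for which \eqref{eq:proj} holds. For a basis of $\mK_T^*$ we also have $\Pi_T'P_Tu=\sum_j\langle u,P_T^*\xi_j\rangle\xi_j$, so the same lemma for $P_T^*$ gives
\begin{equation} \label{eq:coker}
\|\Pi_T'P_Tu\|_{W^{l,p}}\leq CT^de^{-\delta T/2}\|u\|_{L^p}.
\end{equation}

\subsection{Main estimate} \label{sub:main}

\paragraph{} We can now bound $P_T$ from below on the complement of its substitute kernel.

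\begin{prop} \label{prop:main}
For large $T$, every $u\in W^{k,p}(E_T)$ orthogonal to $\mK_T$ satisfies
\[
\|u\|_{W^{k,p}}\leq CT^{\alpha+\gamma+2d-1}\|P_Tu\|_{L^p}.
\]
\end{prop}

\begin{proof}
Put $\eta=\|P_Tu\|_{L^p}+e^{-\delta T/2}\|u\|_{W^{k,p}}$.

\emph{Approximation on each half.} The function $\psi_i=1-\chi(\rho_i-\frac{3T}2+\frac12)$ is supported in $U_i$ and equals $1$ for $\rho_i\leq\frac{3T}2-1$. We regard $\psi_iu$ as a compactly supported section over $Z_i$. Then
\[
P_i(\psi_iu)=\psi_iP_Tu+\psi_i(P_i-P_T)u+[P_i,\psi_i]u .
\]
If $m\leq T+2$, then $\omega_m(\rho_i)\leq Ce^{-\delta T/2}$ on the support of the last term. Together with \eqref{eq:close}, this gives $\|\omega_mP_i(\psi_iu)\|_{L^p}\leq C\eta$. For these $m$ we also have $\psi_i=1$ on $S_m^i$. Proposition \ref{prop:approx} therefore provides $h=(h_1,h_2)\in\mK$ such that
\begin{equation} \label{eq:halves}
\|u-h_i\|_{W^{k,p}(S^i_m)}\leq CT^{d-1/p}\eta,\qquad 0\leq m\leq T+2,\quad i=1,2.
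\end{equation}

\emph{Matching.} By \eqref{eq:core} and \eqref{eq:halves}, we have $|h|\leq C\|u\|_{L^p}+CT^{d-1/p}\eta$. For each $i$, the annulus $\Sigma$ is covered by at most three of the slabs in \eqref{eq:halves}. As the $L^p(\Sigma)$-norm is a norm on $\mE$, we deduce from \eqref{eq:mismatch} and \eqref{eq:halves} that
\[
|A_Th|\leq C\|h_1-h_2\|_{L^p(\Sigma)}+Ce^{-\delta T}|h|\leq CT^{d-1/p}\eta .
\]
Lemma \ref{lem:matching} yields $h'\in\ker A_T$ with $|h-h'|\leq CT^{\gamma+d-1/p}\eta$. By \eqref{eq:growth} and \eqref{eq:halves},
\[
\|u-h_i'\|_{W^{k,p}(S^i_m)}\leq CT^{\gamma+2d-1-1/p}\eta,\qquad 0\leq m\leq T+2,\quad i=1,2.
\]

\emph{Conclusion.} We have $u-G_Th'=(1-\chi(t))(u-h_1')+\chi(t)(u-h_2')$. Summing $p$-th powers over the $O(T)$ slabs gives
\[
\|u-G_Th'\|_{W^{k,p}}\leq CT^{\gamma+2d-1}\eta .
\]
Since $u\perp\mK_T$ and $G_Th'\in\mK_T$, we can write $u=(1-\Pi_T)(u-G_Th')$. Hence by \eqref{eq:proj}:
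\[
\|u\|_{W^{k,p}}\leq CT^{\alpha+\gamma+2d-1}\left(\|P_Tu\|_{L^p}+e^{-\delta T/2}\|u\|_{W^{k,p}}\right).
\]
For large $T$ the last term is absorbed by the left-hand side.
\end{proof}

\paragraph{} The theorem follows by applying this estimate to $P_T$ and to $P_T^*$. We prove it with
\begin{equation} \label{eq:beta}
\beta=2\alpha+\gamma+2d-1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $f=P_Tu+w$, where $u\in W^{k,p}(E_T)$ is orthogonal to $\mK_T$ and $w\in\mK_T^*$. Then $w=\Pi_T'f-\Pi_T'P_Tu$, so \eqref{eq:proj} and \eqref{eq:coker} give
\[
\|w\|_{W^{l,p}}\leq CT^\alpha\|f\|_{L^p}+CT^de^{-\delta T/2}\|u\|_{L^p}.
\]
Substitute $P_Tu=f-w$ in Proposition \ref{prop:main} and absorb the exponentially small multiple of $\|u\|_{L^p}$. For large $T$ this bounds $u$, and then $w$:
\begin{equation} \label{eq:final}
\|u\|_{W^{k,p}}\leq CT^\beta\|f\|_{L^p},\qquad \|w\|_{W^{l,p}}\leq CT^\alpha\|f\|_{L^p}.
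\end{equation}
In particular, the bounded map
\[
L_T:\big(W^{k,p}(E_T)\cap\mK_T^\perp\big)\oplus\mK_T^*\longrightarrow L^p(F_T),\qquad (u,w)\longmapsto P_Tu+w
\]
is injective and has closed range. The same is true of the map $L_T'$ defined by $P_T^*$, in which $\mK_T$ and $\mK_T^*$ exchange roles.

Let $g\in L^q(F_T)$ annihilate the range of $L_T$. Then $g\perp\mK_T^*$. Moreover, if $(\xi_j)$ is an orthonormal basis of $\mK_T$, every smooth section $\phi$ of $E_T$ satisfies
\[
\langle P_T\phi,g\rangle=\langle P_T\Pi_T\phi,g\rangle=\sum_j\langle\phi,\xi_j\rangle\langle P_T\xi_j,g\rangle .
\]
Thus the distribution $P_T^*g$ belongs to $\mK_T$, and $g$ is smooth by elliptic regularity. The pair $(g,-P_T^*g)$ lies in the kernel of $L_T'$, and so $g=0$. By the Hahn--Banach theorem, $L_T$ is bijective.

Finally, let $f\in W^{l,p}(F_T)$ and $(u,w)=L_T^{-1}f$. Elliptic regularity gives $u\in W^{k+l,p}(E_T)$, and by \eqref{eq:elliptic} and \eqref{eq:final}:
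\[
\|u\|_{W^{k+l,p}}\leq C\left(\|f\|_{W^{l,p}}+\|w\|_{W^{l,p}}+\|u\|_{L^p}\right)\leq C\|f\|_{W^{l,p}}+CT^\beta\|f\|_{L^p}.
\]
This proves the theorem except for its last sentence, which is the subject of \S\ref{sub:simple}.
\end{proof}

\subsection{Roots of order one} \label{sub:simple}

If $d=1$ then $\gamma=0$. In view of \eqref{eq:beta}, the value $\beta=1$ is a consequence of the next lemma.

\begin{lem}
If $d=1$, then \eqref{eq:proj} holds with $\alpha=0$.
\end{lem}

\begin{proof}
By symmetry it is enough to consider $\Pi_T$. Let $\mD=\ker\kappa_1\oplus\ker\kappa_2$, which is contained in $\ker A_T$. Choose an orthonormal basis $\xi_1,\dots,\xi_n$ of $G_T\mD$ and extend it to an orthonormal basis of $\mK_T$. It suffices to show that each basis element $\xi=G_Th$ satisfies $\|\xi\|_{L^q}\|\xi\|_{W^{l,p}}\leq C$. Recall from Lemma \ref{lem:kernel} that $|h|\leq C$.

If $h\in\mD$, then $h_1$ and $h_2$ decay exponentially with all derivatives. Hence $\xi_1,\dots,\xi_n$ are uniformly bounded in $L^1$, $L^q$, $W^{l,p}$ and $C^l$.

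Now let $\xi\perp G_T\mD$. Since $d=1$, the pointwise norm of an element of $\mE$ does not depend on $t$. On $\{1\leq\rho_i\leq T\}$ we have $\xi=h_i$, so Theorem \ref{thm:classical}(iii) gives
\[
1=\|\xi\|_{L^2}\geq cT^{1/2}|\kappa_ih_i|-C,\qquad i=1,2.
\]
As $\mD$ is the kernel of the fixed map $\kappa_1\oplus\kappa_2$, the component $h^\perp$ of $h$ orthogonal to $\mD$ in $\mK$ satisfies $|h^\perp|\leq CT^{-1/2}$. By \eqref{eq:growth}, $\|G_Th^\perp\|_{C^l}\leq CT^{-1/2}$. The difference $\xi-G_Th^\perp$ lies in $G_T\mD$ and $\xi$ is orthogonal to this space, so that
\[
\xi=G_Th^\perp-\sum_{j=1}^n\langle G_Th^\perp,\xi_j\rangle\xi_j .
\]
The $L^1$- and $C^l$-bounds on the $\xi_j$ now give $\|\xi\|_{C^l}\leq CT^{-1/2}$. Therefore
\[
\|\xi\|_{L^q}\|\xi\|_{W^{l,p}}\leq CT^{1/q-1/2}\,T^{1/p-1/2}=C. \qedhere
\]
\end{proof}

\end{document}
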